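\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{mydef}{Definition}
\newtheorem{mylemma}{Lemma}
\newtheorem{mythm}{Theorem}
\newtheorem{mycor}{Corollary}
\newtheorem{myfact}{Observation}
\newcommand\nat{\mathbb{N}}
\newcommand\A{\mathcal{A}}
\newcommand\K{\mathcal{K}}
\newcommand\UV{\mathrm{UV}}
\newcommand\imp{\Rightarrow}
\newcommand\pr[2]{\langle #1,#2\rangle}
\newcommand\up{\mathbf{up}}
\newcommand\dn{\mathbf{down}}
\newcommand\ext{\mathbf{extract}}
\newcommand\run{\mathbf{run}}
\newcommand\inn{\mathbf{in}}
\newcommand\out{\mathbf{out}}
\newcommand\glue{\mathbf{glue}}
\newcommand\std{\mathbf{std}}
\newcommand\fst{\mathbf{fst}}
\newcommand\snd{\mathbf{snd}}
\newcommand\All{\mathit{All}}
\newcommand\Le{\mathit{Le}}
\newcommand\Eq{\mathit{Eq}}
\newcommand\rs{{\upharpoonright}}
\begin{document}

\title{\textbf{Completeness and Incompleteness of Minimal Logic for Kleene Realizability}}
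\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine exactly when \emph{minimal first-order logic} is
complete for \emph{uniform realizability} by Turing machines with an
oracle $X$. If $X$ has PA degree, as the halting problem does, then a
negation-free sentence has a single realizer that works in all
structures if and only if it is provable. For every other $X$, including
the empty oracle, the uniformly realizable negation-free sentences form
a $\Pi^1_1$-hard set. For sentences without disjunction, completeness
holds with no oracle at all.\\

\noindent The realizers in these theorems may read the code of their
arguments and run them in parallel, so they cannot be normalized into
proofs. We prove completeness by building structures whose evidence
consists of \emph{keys}, all good except one. Any evidence for an
implication can be made to give up good keys, while uniform evidence can
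contain none.\\

\noindent We also exhibit an unprovable negation-free sentence that is
uniformly valid for \emph{function realizability}, the Kleene--Vesley
model of Brouwer's analysis. Hence bar induction and Brouwer's
continuity principle do not prove that minimal logic is complete for
intuitionistic validity. Completeness can fail where the Fan Theorem
holds, and it can hold where the Fan Theorem fails.
\end{abstract}

\section{Introduction}

\subsection{Overview}

\paragraph{\textbf{which evidence}} The Brouwer--Heyting--Kolmogorov
(BHK) semantics explains a formula by saying what counts as evidence for
it. The question whether the usual rules are complete for this semantics
goes back to Beth. Constable and Bickford \cite{CB} answer it in terms of
\emph{uniform validity}: a formula of minimal logic is provable when one
piece of evidence works in every structure. Their proof evaluates the
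evidence symbolically and reads off a derivation. It assumes that
programs can use a function only by applying it, and it appeals to the
Fan Theorem for termination.

This leaves open how the answer depends on what a construction is taken
to be. The two standard precise notions are due to Kleene: indices of
Turing machines, possibly with an oracle, and codes of continuous
functions on Baire space. Neither satisfies the assumption on programs.
In the first, the Fan Theorem is false as well. We settle the
completeness question for both, and in the first case for every oracle.

\paragraph{\textbf{one bad key}} To prove completeness we must turn a
Kripke countermodel into structures that defeat every program. Evidence
for the hypotheses of a formula is handed to the program as code, so
nothing can be concealed in it. We conceal something in the structure
instead. Evidence for atomic formulas will be finite sets of keys, and
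each structure declares one key bad.

Suppose that we apply alleged evidence for an implication to a key
$\sigma$ and receive a different key $\tau$. If $\sigma$ is good, then
the answer is reliable and $\tau$ is good. If $\sigma$ is bad, then
$\tau$ is good because only one key is bad. So we can collect good keys
from a function without knowing which structure we are in. This is
enough to simulate forcing at every formula.

\subsection{Background}

\paragraph{Intuitionistic validity} G\"odel and Kreisel showed that
completeness of intuitionistic predicate logic for validity in all
structures implies a form of Markov's Principle \cite{Kre62}. Kreisel
showed that it is incompatible with Church's Thesis \cite{Kre70}.
Veldman \cite{Vel} and Friedman avoided the first obstacle by allowing
falsity to hold at some nodes of a model, as minimal logic does. The
passage from such models to validity in all structures goes through
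lawless sequences; see \cite[Chapter 13]{TvD}.

\paragraph{Kleene realizability} With falsity interpreted by the empty
set, intuitionistic logic is incomplete for Kleene's realizability
\cite{Kle}. Rose \cite{Rose} found a propositional counterexample.
Plisko \cite{Pli77,Pli84} used Tennenbaum's theorem to prove that the
realizable predicate formulas are not arithmetical, and that the
absolutely realizable ones are $\Pi^1_1$-complete. These arguments use
negation.

\paragraph{Previous completeness theorems} The closest earlier result is
propositional. Building on Medvedev \cite{Med}, Vereshchagin, Skvortsov,
Skvortsova and Chernov \cite{VSSC} proved that a negation-free
propositional formula is uniformly realizable only if it is provable;
see also \cite{OV}. The first-order completeness theorems of L\"auchli
\cite{Lau} and van Oosten \cite{vO91} change the notion of realizer,
using invariant functionals and sheaves of combinatory algebras
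respectively. Kuyper \cite{Kuy} represents certain decidable Kripke
models in intervals of the Medvedev lattice. We know of no earlier
completeness theorem for all of minimal predicate logic over ordinary
oracle machines.

\subsection{Summary of Results}

\paragraph{Results in this article} Our main result is a dichotomy.
Uniform validity relative to an oracle $X$ is either exactly provability
or $\Pi^1_1$-hard, and the first case occurs exactly when $X$ has PA
degree. The hardness half holds for every partial combinatory algebra
that cannot separate a fixed pair of computably enumerable sets. It
applies, for example, to the closed terms of the untyped
$\lambda$-calculus. Without disjunction no oracle is needed for
completeness. Finally, function realizability is incomplete, although it
separates every pair of disjoint sets and satisfies the Fan Theorem.

Several of our tools are borrowed. Running a function on competing
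candidate arguments goes back to Rose. Lemma~\ref{lem:block} is Post's
simple set construction \cite{Post}. The maps in
Figure~\ref{fig:updown} have the shape of normalization by evaluation
\cite{BS}. Section~\ref{sec:hard} adapts Plisko's use of Tennenbaum's
argument to a language without negation. The recursion in
Section~\ref{sec:cont} is a variant of the functional of Berardi, Bezem
and Coquand \cite{BBC} and of Berger's open recursion \cite{Ber}.

\paragraph{Discussion} Constable and Bickford do not assume Church's
Thesis, and our results show that this is essential. Read classically,
with types taken to be sets of closed terms of a fixed effective
language, their main theorem is false. The branch supplied by K\"onig's
Lemma need not be computable, so it need not yield evidence in the
language. Their theorem on fully normalized evidence is not affected.
Unlike theirs, our metatheory is classical throughout. Like them, we let
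the domain vary with the structure and treat falsity as an atom. Both
choices are forced, the first by Observation~\ref{obs:nat} and the
second by Rose's formula.

\section{The main theorems}

\begin{mydef}
A \emph{minimal formula} is built from relation symbols and variables by
$\wedge,\vee,\imp,\forall,\exists$. There is no equality, function symbol
or constant for falsity. Relation symbols may have arity $0$. We write
$\vdash_{ML}$ and $\vdash_{IL}$ for provability in minimal and
intuitionistic logic, with the usual convention that domains are
inhabited. The two agree on minimal formulas.
\end{mydef}

\begin{mydef}
A \emph{computation system} is a nontrivial partial combinatory algebra
$\A$, with application $a\cdot b$ associating to the left, together with
a choice of pairing $\pr{a}{b}$, projections $\fst,\snd$, and numerals.
We identify $n$ with its numeral. The system $\K_1^X$ is $\nat$ with
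$e\cdot n=\Phi^X_e(n)$, the result of machine $e$ with oracle $X$. We
write $\K_1$ for $\K_1^\emptyset$. The system $\K_2$ is $\nat^\nat$ with
continuous application, recalled in Section~\ref{sec:cont}.
\end{mydef}

Every computation system has $\lambda$-abstraction and a recursion
theorem, and represents all partial recursive functions on numerals
\cite[Chapter 1]{vO08}.

\begin{mydef}
A \emph{structure} $M$ over $\A$ consists of a nonempty set
$M(D)\subseteq\A$ and a set $M(R(\vec d))\subseteq\A$ for each relation
symbol $R$ and tuple $\vec d$ from $M(D)$. The \emph{evidence} for other
sentences with parameters is
\begin{align*}
M(\theta\wedge\eta)&=\{\pr{a}{b}: a\in M(\theta),\ b\in M(\eta)\},\\
M(\theta_0\vee\theta_1)&=\{\pr{i}{a}: i\in\{0,1\},\ a\in M(\theta_i)\},\\
M(\theta\imp\eta)&=\{f: f\cdot a\in M(\eta)\text{ for all }a\in M(\theta)\},\\
M(\forall x\,\theta)&=\{f: f\cdot d\in M(\theta(d))\text{ for all }d\in M(D)\},\\
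M(\exists x\,\theta)&=\{\pr{d}{a}: d\in M(D),\ a\in M(\theta(d))\}.
\end{align*}
Membership of an expression in a set includes its being defined. We call
$i$ the \emph{tag} of $\pr{i}{a}$.

A sentence $\psi$ is \emph{uniformly valid} over $\A$ if there is one
$e\in\A$ with $e\cdot d\in M(\psi)$ for all $M$ and all $d\in M(D)$. The
set of uniformly valid minimal sentences is $\UV(\A)$.
\end{mydef}

The argument $d$ only witnesses that the domain is inhabited. By the
usual soundness theorem, a proof of $\psi$ effectively yields a closed
combinatory term whose value is uniform evidence for $\psi$. The
recursion theorem provides an element of $\A$ that evaluates such terms
from their G\"odel numbers. A program can therefore obtain evidence for
any provable sentence by searching for a proof.

\begin{mydef}
Let $A_i=\{n:\Phi_n(n)=i\}$ for $i=0,1$. A computation system is
\emph{separating} if one of its elements represents a total function
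$y:\nat\to\{0,1\}$ that takes the value $i$ on $A_i$, for $i=0,1$. A set
$X$ has \emph{PA degree} if $\K_1^X$ is separating.
\end{mydef}

We use these standard facts \cite{JS,Soa}. A set has PA degree if and
only if it computes a path through every infinite computable binary
tree. By Henkin's construction, such a set computes the elementary
diagram of some countable model of any consistent classical sentence.
The empty set does not have PA degree. The halting problem does, as do
some low sets, and every set is computable from one of PA degree.

\begin{mythm}\label{thm:main}
Let $X\subseteq\nat$.
\begin{enumerate}
\item If $X$ has PA degree, then for every minimal sentence $\psi$,
\[\psi\in\UV(\K_1^X)\ \Leftrightarrow\ \ \vdash_{ML}\psi.\]
\item Otherwise $\UV(\K_1^X)$ is $\Pi^1_1$-hard. The set $\UV(\K_1)$ is
$\Pi^1_1$-complete.
\end{enumerate}
\end{mythm}

\begin{mythm}\label{thm:nodisj}
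For every $X$, including $X=\emptyset$, a minimal sentence without $\vee$
belongs to $\UV(\K_1^X)$ if and only if it is provable.
\end{mythm}

\begin{mythm}\label{thm:hard}
If $\A$ is not separating, then $\UV(\A)$ is $\Pi^1_1$-hard.
\end{mythm}

\begin{mythm}\label{thm:cont}
There is an unprovable minimal sentence that is uniformly valid over
$\K_2$, with computable evidence.
\end{mythm}

The completeness theorems extend to intuitionistic logic. Given a
sentence $\psi$ that may contain $\mathit{False}$, replace
$\mathit{False}$ by a new atom $\bot$ to get $\psi'$. Let $\psi^\bot$ be
$\bigl(\bigwedge_R\forall\vec x\,(\bot\imp R(\vec x))\bigr)\imp\psi'$,
where $R$ ranges over the symbols of $\psi'$.

\begin{mycor}
If $X$ has PA degree, or if $\psi$ has no disjunction, then
\[\psi^\bot\in\UV(\K_1^X)\ \Leftrightarrow\ \ \vdash_{IL}\psi.\]
\end{mycor}
\begin{proof}
The premise of $\psi^\bot$ yields $\bot\imp\theta$ for every formula
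$\theta$ in these symbols, by induction on $\theta$. So $\vdash_{IL}\psi$
implies $\vdash_{ML}\psi^\bot$. For the converse, substitute
$\mathit{False}$ for $\bot$. Now apply Theorem~\ref{thm:main} or
Theorem~\ref{thm:nodisj}.
\end{proof}

Sections~\ref{sec:keys} and~\ref{sec:bad} prove the first part of
Theorem~\ref{thm:main}, and Section~\ref{sec:nodisj} deduces
Theorem~\ref{thm:nodisj}. Section~\ref{sec:hard} proves
Theorem~\ref{thm:hard} and with it the second part of
Theorem~\ref{thm:main}. Section~\ref{sec:cont} proves
Theorem~\ref{thm:cont}.

\section{Keys and tokens}\label{sec:keys}

In this section and the next, $X$ has PA degree and $\psi$ is an
unprovable minimal sentence. We abbreviate ``computably enumerable in
$X$'' to $X$-c.e.

\begin{mydef}
A \emph{Kripke model} consists of a preorder $(W,\le)$, a set $C$, and
relations $w\Vdash E(c)$ and $w\Vdash R(\vec c)$ that persist upward in
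$w$. There are also $w_0\in W$ and $c_0\in C$ with $w_0\Vdash E(c_0)$. We
read $E(c)$ as ``$c$ exists''. Forcing is extended to all sentences with
parameters in $C$ by the usual clauses for the connectives and by
\begin{align*}
w\Vdash\exists x\,\theta&\iff\text{for some $c$, $w\Vdash E(c)$ and $w\Vdash\theta(c)$},\\
w\Vdash\forall x\,\theta&\iff\text{for all $v\ge w$ and all $c$, $v\Vdash E(c)$ implies $v\Vdash\theta(c)$}.
\end{align*}
\end{mydef}

Forcing persists upward for all these sentences.

\begin{mylemma}\label{lem:kripke}
There is a Kripke model with $w_0\nVdash\psi$ in which $W$ and $C$ are
$X$-computable subsets of $\nat$, and $\le$ and forcing are
$X$-computable.
\end{mylemma}
\begin{proof}
Regard Kripke models for the symbols of $\psi$ as classical two-sorted
structures. The forcing clauses effectively translate each formula into
a classical formula. A single classical sentence says that a structure
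is a Kripke model with $w_0\nVdash\psi$. It is consistent by Kripke's
completeness theorem. Take a countable model of it whose elementary
diagram is $X$-computable.
\end{proof}

Fix such a model. We unravel it into a tree in which each step has
infinitely many copies.

\begin{mydef}
A \emph{node} is a finite sequence
$\sigma=((w_1,j_1),\dots,(w_n,j_n))$, where $n\ge0$,
$w_0\le w_1\le\dots\le w_n$, and $j_1,\dots,j_n\in\nat$. Its \emph{world}
is $w(\sigma)=w_n$. A \emph{key} is a nonempty node. A \emph{chain} is a
set of keys any two of which are comparable as initial segments.
\end{mydef}

\begin{mylemma}\label{lem:block}
There is an $X$-c.e.\ set $B$ of keys with the following properties.
\begin{enumerate}
\item If $\sigma$ is a node and $v\ge w(\sigma)$, then infinitely many
one-step extensions of $\sigma$ have world $v$ and lie outside $B$.
\item Every infinite $X$-c.e.\ chain meets $B$.
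\end{enumerate}
\end{mylemma}
\begin{proof}
For each $e$, put into $B$ the first key of length greater than $e$ that
is enumerated in the $e$th $X$-c.e.\ set, if there is one. Then $B$ has
at most $n$ keys of length $n$, which gives the first property. An
infinite chain has keys of unbounded length, which gives the second.
\end{proof}

\begin{mydef}
A \emph{token} is a finite set of keys, coded by its canonical index. It
is \emph{explosive} if it meets $B$ or is not a chain. The \emph{tip} of
a finite chain $t$ is its longest member, or the empty node if
$t=\emptyset$. We write $w(t)$ for the world of the tip.

Let $\theta$ be a sentence with parameters in $C$, or an expression
$E(c)$. We write $t\Vdash\theta$ if $t$ is explosive, or $t$ is a chain
and $w(t)\Vdash\theta$.
\end{mydef}

\begin{mylemma}\label{lem:tokens}
The relation $t\Vdash\theta$ is $X$-c.e., and the following hold.
\begin{enumerate}
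\item If $t\subseteq u$ and $t\Vdash\theta$, then $u\Vdash\theta$.
\item A token forces a conjunction if and only if it forces both
conjuncts, and a disjunction if and only if it forces one disjunct. It
forces $\exists x\,\theta$ if and only if it forces $E(c)$ and
$\theta(c)$ for some $c$.
\item If $t$ forces $\theta\imp\eta$ and $\theta$, it forces $\eta$. If
$t$ forces $\forall x\,\theta$ and $E(c)$, it forces $\theta(c)$.
\end{enumerate}
\end{mylemma}
\begin{proof}
Enumerability follows from Lemmas~\ref{lem:kripke} and~\ref{lem:block}.
An explosive token forces everything. If $t\subseteq u$ and $u$ is not
explosive, then neither is $t$, and $w(t)\le w(u)$. This proves the first
item. For nonexplosive $t$ the other items are properties of forcing at
$w(t)$.
\end{proof}

For a key $p$, let
\[T_p(\theta)=\{t: t\text{ is a token},\ p\notin t,\ t\Vdash\theta\}.\]
The next lemma is the central step. It treats implications and universal
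sentences together. For $\xi=(\theta\imp\eta)$ put $\theta_c=\theta$ and
$\eta_c=\eta$. For $\xi=\forall x\,\eta$ put $\theta_c=E(c)$ and
$\eta_c=\eta(c)$. In either case $w\Vdash\xi$ if and only if, for every
$c\in C$, every $v\ge w$ that forces $\theta_c$ forces $\eta_c$.

\begin{mydef}
A partial $X$-computable function $r$ \emph{answers $\xi$ at $p$} if
$r(c,\sigma)\in T_p(\eta_c)$ for all $c\in C$ and all keys $\sigma\ne p$
with $\{\sigma\}\Vdash\theta_c$.
\end{mydef}

\begin{mylemma}\label{lem:extract}
There is a partial $X$-computable function $\ext$, taking $\xi$ and an
index of $r$ as arguments, such that for every key $p$, if $r$ answers
$\xi$ at $p$ then $\ext(\xi,r)\in T_p(\xi)$.
\end{mylemma}
\begin{proof}
Let $V$ be the union of the sets $r(c,\sigma)\setminus\{\sigma\}$, over
all $c\in C$ and keys $\sigma$ such that $\{\sigma\}\Vdash\theta_c$ and
$r(c,\sigma)$ converges to a token. By dovetailing, $V$ is $X$-c.e.\
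uniformly in $\xi$ and $r$. Let $\ext(\xi,r)$ search for a token
$t\subseteq V$ with $t\Vdash\xi$. This description does not mention $p$.

Suppose that $r$ answers $\xi$ at $p$. Then $p\notin V$. Indeed, if
$\sigma\ne p$ then $p\notin r(c,\sigma)$, and if $\sigma=p$ then $p$ has
been removed from $r(c,\sigma)$.

It remains to show that the search succeeds. It does if some token
contained in $V$ is explosive, so assume that none is. Then $V$ is a
chain disjoint from $B$. By Lemma~\ref{lem:block}(2) it is finite, so it
is itself a nonexplosive token.

Suppose that $V\nVdash\xi$. There are $v\ge w(V)$ and $c$ such that $v$
forces $\theta_c$ but not $\eta_c$. By Lemma~\ref{lem:block}(1), the tip
of $V$ has a one-step extension $\sigma\notin B\cup\{p\}$ with world $v$.
Then $\{\sigma\}\Vdash\theta_c$, so $r(c,\sigma)$ is a token forcing
$\eta_c$. By the definition of $V$ we have
$r(c,\sigma)\subseteq V\cup\{\sigma\}$, so
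$V\cup\{\sigma\}\Vdash\eta_c$. But $V\cup\{\sigma\}$ is a nonexplosive
token with world $v$, a contradiction. Hence $V\Vdash\xi$.
\end{proof}

\section{Structures with one bad key}\label{sec:bad}

\begin{mydef}
For each key $p$, the structure $M_p$ over $\K_1^X$ is given by
\begin{align*}
M_p(D)&=\{\pr{c}{t}: c\in C,\ t\in T_p(E(c))\},\\
M_p\bigl(R(\pr{c_1}{t_1},\dots,\pr{c_n}{t_n})\bigr)&=T_p(R(c_1,\dots,c_n)).
\end{align*}
\end{mydef}

The element $d_0=\pr{c_0}{\emptyset}$ belongs to every $M_p(D)$. Each
$c\in C$ is the first component of an element of $M_p(D)$, because there
are explosive tokens omitting $p$. By induction, the evidence for a
sentence depends only on the first components of its parameters. So we
may write $M_p(\theta)$ when $\theta$ has parameters in $C$.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\xi&\up_\xi(t)&\dn_\xi\\ \hline
\text{atomic}&t&t\mapsto t\\
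\theta\wedge\eta&\pr{\up_\theta(t)}{\up_\eta(t)}&\pr{a}{b}\mapsto\dn_\theta(a)\cup\dn_\eta(b)\\
\theta_0\vee\theta_1&\pr{i}{\up_{\theta_i}(t)}&\pr{i}{a}\mapsto\dn_{\theta_i}(a)\\
\exists x\,\theta&\pr{\pr{c}{t}}{\up_{\theta(c)}(t)}&\pr{\pr{c}{s}}{a}\mapsto s\cup\dn_{\theta(c)}(a)\\
\theta\imp\eta&\lambda a.\,\up_\eta(t\cup\dn_\theta(a))&f\mapsto\ext(\xi,r_f)\\
\forall x\,\eta&\lambda\pr{c}{s}.\,\up_{\eta(c)}(t\cup s)&f\mapsto\ext(\xi,r'_f)
\end{array}
\]
\[
r_f(c,\sigma)=\dn_\eta\bigl(f\cdot\up_\theta(\{\sigma\})\bigr),\qquad
r'_f(c,\sigma)=\dn_{\eta(c)}\bigl(f\cdot\pr{c}{\{\sigma\}}\bigr).
\]
\caption{Conversions between tokens and evidence. In $\up$ for a
disjunction, $i$ is found by searching for $t\Vdash\theta_i$. In $\up$
for an existential sentence, $c$ is found by searching for
$t\Vdash E(c)$ and $t\Vdash\theta(c)$.}
\label{fig:updown}
\end{figure}

Figure~\ref{fig:updown} defines partial functions $\up_\xi$ and
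$\dn_\xi$ by recursion on $\xi$. They are $X$-computable, uniformly in
the parameters of $\xi$, and they do not depend on $p$.

\begin{mylemma}\label{lem:updown}
For every key $p$ and every sentence $\xi$ with parameters in $C$,
$\up_\xi$ maps $T_p(\xi)$ into $M_p(\xi)$, and $\dn_\xi$ maps $M_p(\xi)$
into $T_p(\xi)$.
\end{mylemma}
\begin{proof}
We use induction on $\xi$. The atomic case is the definition of $M_p$.
Note that a union of two tokens omitting $p$ omits $p$ and forces
whatever either of them forces. The cases of $\wedge$, $\vee$ and
$\exists$ follow from this and Lemma~\ref{lem:tokens}(2), which also
shows that the two searches succeed.

Let $\xi=(\theta\imp\eta)$. If $t\in T_p(\xi)$ and $a\in M_p(\theta)$,
then $t\cup\dn_\theta(a)$ omits $p$ and forces both $\xi$ and $\theta$.
So it lies in $T_p(\eta)$, and $\up_\eta$ takes it into $M_p(\eta)$.
Thus $\up_\xi(t)\in M_p(\xi)$.

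Conversely, let $f\in M_p(\xi)$. If $\sigma\ne p$ and
$\{\sigma\}\Vdash\theta$, then $\up_\theta(\{\sigma\})\in M_p(\theta)$,
and so $r_f(c,\sigma)\in T_p(\eta)$. Thus $r_f$ answers $\xi$ at $p$,
and Lemma~\ref{lem:extract} gives $\dn_\xi(f)\in T_p(\xi)$.

Let $\xi=\forall x\,\eta$. If $t\in T_p(\xi)$ and $\pr{c}{s}\in M_p(D)$,
then $t\cup s\in T_p(\eta(c))$. Thus $\up_\xi(t)\in M_p(\xi)$.

Conversely, let $f\in M_p(\xi)$. If $\sigma\ne p$ and
$\{\sigma\}\Vdash E(c)$, then $\pr{c}{\{\sigma\}}\in M_p(D)$, and so
$r'_f(c,\sigma)\in T_p(\eta(c))$. Lemma~\ref{lem:extract} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Provable sentences are uniformly valid by soundness. Suppose that the
unprovable sentence $\psi$ has uniform evidence $e$. Then
$e\cdot d_0\in M_p(\psi)$ for every key $p$. By Lemma~\ref{lem:updown},
the one token $t=\dn_\psi(e\cdot d_0)$ belongs to $T_p(\psi)$ for every
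$p$. It omits every key, so it is empty. The empty token is not
explosive, so $w_0\Vdash\psi$. This contradicts Lemma~\ref{lem:kripke}.
\end{proof}

\section{Evidence without disjunction}\label{sec:nodisj}

In the absence of disjunction, a program can postpone every question to
an oracle.

\begin{mylemma}\label{lem:transfer}
If $X\le_T Y$ and $\psi\in\UV(\K_1^X)$ has no disjunction, then
$\psi\in\UV(\K_1^Y)$.
\end{mylemma}
\begin{proof}
Let $\run(c)=\Phi^Y_c(0)$. If $\alpha$ is an expression describing a
$Y$-computation, let $[\alpha]$ be a code with
$\run([\alpha])\simeq\alpha$. It is a total computable function of the
numbers occurring in $\alpha$, and it is obtained without evaluating
$\alpha$. Given a structure $M$ over $\K_1^Y$, define $M'$ over $\K_1^X$
by
\[M'(D)=\{c:\run(c)\in M(D)\},\qquad
M'(R(\vec c))=\{c:\run(c)\in M(R(\run(\vec c)))\}.\]

For each formula $\xi$ without $\vee$ we define a total computable
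function $\inn_\xi$ and a partial $Y$-computable function $\out_\xi$.
Subscripts on $\lambda$ and on application indicate the oracle.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\xi&\inn_\xi(c)&\out_\xi\\ \hline
\text{atomic}&c&c\mapsto\run(c)\\
\theta\wedge\eta&\pr{\inn_\theta[\fst\,\run(c)]}{\inn_\eta[\snd\,\run(c)]}&\pr{a}{b}\mapsto\pr{\out_\theta(a)}{\out_\eta(b)}\\
\exists x\,\theta&\pr{[\fst\,\run(c)]}{\inn_\theta[\snd\,\run(c)]}&\pr{c}{a}\mapsto\pr{\run(c)}{\out_\theta(a)}\\
\theta\imp\eta&\lambda_Xa.\,\inn_\eta[\run(c)\cdot_Y\out_\theta(a)]&f\mapsto\lambda_Yb.\,\out_\eta(f\cdot_X\inn_\theta[b])\\
\forall x\,\theta&\lambda_Xc'.\,\inn_\theta[\run(c)\cdot_Y\run(c')]&f\mapsto\lambda_Yd.\,\out_\theta(f\cdot_X[d])
\end{array}
\]
The functions do not depend on $M$. For $\vec c$ in $M'(D)$ and
$\vec d=\run(\vec c)$, simultaneous induction on $\xi$ gives
\begin{align*}
\run(c)\in M(\xi(\vec d))&\ \Longrightarrow\ \inn_\xi(c)\in M'(\xi(\vec c)),\\
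a\in M'(\xi(\vec c))&\ \Longrightarrow\ \out_\xi(a)\in M(\xi(\vec d)).
\end{align*}
Each case is read off from its row of the table, using $\run([b])=b$.
So if $e$ is uniform evidence for $\psi$ over $\K_1^X$, then
$\lambda_Yd.\,\out_\psi(e\cdot_X[d])$ is uniform evidence over $\K_1^Y$.
\end{proof}

Theorem~\ref{thm:nodisj} follows by choosing $Y\ge_T X$ of PA degree and
applying Theorem~\ref{thm:main}(1) to $Y$.

\section{Computation systems that do not separate}\label{sec:hard}

We write down hypotheses whose evidence lets a program identify any
element of the domain as a numeral, or else produce evidence for an atom
$q$. The program can then follow a well-founded recursion.

Let $H_i(n,s)$ be the primitive recursive relation ``$\Phi_n(n)$ halts
with value $i$ within $s$ steps''. Fix a primitive recursive function
$g$ such that the following set $O$ is $\Pi^1_1$-complete: $O$ is the
least set that contains $0$ and contains $n$ whenever $g(n,m)\in O$ for
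all $m$. To obtain $g$, take a uniformly primitive recursive sequence of
trees whose well-foundedness problem is $\Pi^1_1$-complete. Code the
nodes of all the trees by positive integers. Let $g(n,m)$ be the code of
the $m$th child of node $n$ if that child is in the tree, and $0$
otherwise. Let $G$ be the graph of $g$.

We use relation symbols $Z$ and $S$ for zero and successor, and put
\[N_0(x)=Z(x),\qquad N_{n+1}(x)=\exists y\,(S(y,x)\wedge N_n(y)).\]
A \emph{Horn clause} is the universal closure of an implication from a
conjunction of atoms to an atom.

\begin{mylemma}\label{lem:horn}
There is a finite set $\Delta$, consisting of $\exists x\,Z(x)$,
$\forall x\exists y\,S(x,y)$ and Horn clauses, that is true in an
expansion of $(\nat,Z,S,H_0,H_1,G)$ and has the following property. It
proves $\exists x\,N_n(x)$ for each $n$, and it proves
\[N_{n_1}(x_1)\wedge\dots\wedge N_{n_k}(x_k)\imp R(x_1,\dots,x_k)\]
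whenever $R$ is $H_0$, $H_1$ or $G$ and $R(n_1,\dots,n_k)$ is true.
\end{mylemma}
\begin{proof}
Introduce a symbol for the graph of each function in primitive recursive
definitions of the three relations, and write the defining equations as
Horn clauses. The two existence axioms provide a successor chain of any
finite length starting at a zero. Every true instance is derivable on a
sufficiently long such chain.

Add a symbol $\Eq$, the clauses $Z(x)\wedge Z(y)\imp\Eq(x,y)$ and
$\Eq(x,y)\wedge S(x,x')\wedge S(y,y')\imp\Eq(x',y')$, and clauses saying
that $H_0,H_1,G$ respect $\Eq$. Then $N_n(x)\wedge N_n(y)\imp\Eq(x,y)$
is provable for each $n$. This transfers each instance from the chain to
arbitrary $x_1,\dots,x_k$ satisfying the premise.
\end{proof}

\begin{mydef}
Let $\Gamma$ be the conjunction of $\Delta$ and the universal closures of
\begin{gather}
Z(x)\vee\exists y\,S(y,x),\label{g:pred}\\
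Z(u)\imp\Le(u,c),\qquad \Le(u,c)\wedge S(u,u')\wedge S(c,c')\imp\Le(u',c'),\label{g:le}\\
Y_0(x,c)\vee Y_1(x,c),\label{g:dec}\\
H_i(x,u)\wedge\Le(u,c)\wedge Y_{1-i}(x,c)\imp q\qquad(i=0,1),\label{g:sep}\\
Z(x)\imp P(x),\label{g:base}\\
\bigl(\forall y\,(q\vee\exists z\,(G(x,y,z)\wedge P(z)))\bigr)\imp P(x).\label{g:step}
\end{gather}
Let $\psi_n$ be the sentence $\Gamma\imp\forall x\,(N_n(x)\imp P(x))$.
\end{mydef}

For $s\ge1$ let $L_s(c)$ be
$\exists c_1\dots c_s\,(S(c_1,c)\wedge S(c_2,c_1)\wedge\dots\wedge S(c_s,c_{s-1}))$.
By \eqref{g:le}, $\Gamma$ proves $N_s(u)\wedge L_s(c)\imp\Le(u,c)$.
Together with Lemma~\ref{lem:horn} and \eqref{g:sep}, this shows that
\begin{equation}\label{eq:clash}
\Gamma\vdash_{ML}N_n(x)\wedge L_s(c)\wedge Y_{1-i}(x,c)\imp q
\qquad\text{whenever $H_i(n,s)$ is true.}
\end{equation}

\begin{mylemma}\label{lem:std}
Suppose that $\A$ is not separating. There is $\std\in\A$ such that, for
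all $M$, $\gamma\in M(\Gamma)$ and $c\in M(D)$, the value
$\std\cdot\gamma\cdot c$ is either $\pr{0}{a}$ with $a\in M(q)$, or
$\pr{1}{\pr{m}{a}}$ with $m\in\nat$ and $a\in M(N_m(c))$.
\end{mylemma}
\begin{proof}
From $\gamma$, $c$ and $n$, compute an element $x_n\in M(D)$ with
evidence for $N_n(x_n)$. Apply \eqref{g:dec} to get a tag $y(n)$ and
evidence for $Y_{y(n)}(x_n,c)$. The function $y$ is total, and it is
represented by an element of $\A$ built from $\gamma$ and $c$.

Put $c_0=c$ and run stages $s=1,2,\dots$ in order. At stage $s$, apply
\eqref{g:pred} to $c_{s-1}$. If the result is evidence for $Z(c_{s-1})$,
assemble evidence for $N_{s-1}(c)$ and stop. Otherwise we get $c_s$ with
evidence for $S(c_s,c_{s-1})$, and hence evidence for $L_s(c)$. Now test
whether $H_i(n,s)$ and $y(n)=1-i$ hold for some $n\le s$ and some $i$.
If so, use \eqref{eq:clash} to compute evidence for $q$, and stop.

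Each stage terminates, since evidence is applied only to arguments of
the right kind. If the procedure never stopped, $y$ would take the value
$i$ on all of $A_i$ for $i=0,1$, and $\A$ would be separating.
\end{proof}

\begin{mylemma}\label{lem:reduce}
If $\A$ is not separating, then $\psi_n\in\UV(\A)$ if and only if
$n\in O$.
\end{mylemma}
\begin{proof}
Use the recursion theorem to define $F(\gamma,n,x,a)$. If $n=0$, it
applies \eqref{g:base} to $x$ and $a$. If $n>0$, it applies
\eqref{g:step} to $x$ and the following function of $y$.
\begin{quote}
Compute $\std\cdot\gamma\cdot y$. If this gives evidence for $q$, return
it as the left disjunct. Otherwise it gives $m$ and evidence for
$N_m(y)$. Let $k=g(n,m)$, and compute $z$ with evidence $b$ for
$N_k(z)$. Obtain evidence for $G(x,y,z)$ from Lemma~\ref{lem:horn}.
Return the right disjunct with witness $z$, offering $F(\gamma,k,z,b)$
as evidence for $P(z)$.
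\end{quote}
By induction on the generation of $O$, if $n\in O$,
$\gamma\in M(\Gamma)$, $x\in M(D)$ and $a\in M(N_n(x))$, then
$F(\gamma,n,x,a)\in M(P(x))$. So $\psi_n\in\UV(\A)$ for $n\in O$.

For the converse, expand the model of Lemma~\ref{lem:horn} as follows.
Let $\Le$ be $\le$, let $Y_0$ be $H_0$, let $Y_1$ be the complement of
$H_0$, let $P$ be $O$, and let $q$ be false. Let $M(D)$ be the set of
numerals. Give true atoms the evidence set $\{0\}$ and false atoms the
empty set.

All the Horn clauses of $\Gamma$ are true, so constant functions are
evidence for them. The existence axioms, \eqref{g:pred} and
\eqref{g:dec} have computable witnesses and tags. If the premise of
\eqref{g:step} has evidence at $x$, then $g(x,m)\in O$ for every $m$, so
$x\in O$. Hence a constant function is evidence for \eqref{g:step} too.
Thus $M(\Gamma)\ne\emptyset$. If $n\notin O$, then $N_n(n)$ has evidence
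and $P(n)$ has none, so $M(\psi_n)=\emptyset$.
\end{proof}

The map $n\mapsto\psi_n$ is computable, so Theorem~\ref{thm:hard}
follows. This gives the hardness assertion of Theorem~\ref{thm:main}(2).
Membership in $\UV(\K_1)$ has the form ``there is a number $e$ such
that, for all $M$, an arithmetical condition holds''. It is therefore
$\Pi^1_1$, and the proof of Theorem~\ref{thm:main} is complete.

\section{Continuous evidence}\label{sec:cont}

In $\K_2$, the value $(f\cdot x)(n)$ is $m$ if the first nonzero number
among $f(\langle n\rangle*u)$, as $u$ runs through the initial segments
of $x$, is $m+1$. The application is defined when all its values are.
We pair by interleaving and use constant sequences as numerals, so the
tag of $\pr{i}{a}$ is its first value. Every partial computable
functional with parameters is represented by an element computed from
those parameters, and the recursion theorem holds with computable fixed
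points \cite{KV,vO08}.

\begin{mydef}
Write $\All$ for $\forall y\,P(y)$. Let $\kappa$ be the sentence saying
that the conjunction of the following implies $\All$:
\begin{gather*}
\forall x\forall y\,\bigl((P(x)\imp P(y))\vee J(x,y)\bigr),\tag{K1}\\
\forall x\,(J(x,x)\imp P(x)),\tag{K2}\\
\forall x\,\bigl((P(x)\imp\All)\imp\All\bigr),\tag{K3}\\
\All\imp Q_0\vee Q_1,\tag{K4}\\
\bigl((\All\imp Q_0)\vee(\All\imp Q_1)\bigr)\imp\All.\tag{K5}
\end{gather*}
\end{mydef}

\begin{mylemma}\label{lem:kappa}
The sentence $\kappa$ is not provable.
\end{mylemma}
\begin{proof}
Take worlds $w_0<w_1<\cdots$ and two incomparable worlds $u_0,u_1$ above
all of them, with constant domain $\nat$. Let $J$ be inequality. Let
$P(m)$ hold at $w_n$ when $m<n$, and always at $u_0$ and $u_1$. Let
$Q_i$ hold only at $u_i$. Then (K1) and (K2) hold everywhere. The
sentence $\All$ holds exactly at $u_0$ and $u_1$, so (K4) holds. No
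$w_n$ forces $P(m)\imp\All$ or $\All\imp Q_i$, so (K3) and (K5) hold.
Thus $w_0\nVdash\kappa$.
\end{proof}

Now let $h_1,\dots,h_5$ be evidence for (K1)--(K5) in a structure $M$
over $\K_2$. We compute evidence for $\All$ from them, by a method that
does not depend on $M$.

Fix an oracle machine that computes the tag of $h_1\cdot x\cdot y$
whenever this expression is defined. Call a finite sequence $s$
\emph{decisive} if it is minimal with the following property: when $s$
is used for both $x$ and $y$, the machine halts within $|s|$ steps
without reading past the end of $s$. Let $\tau(s)$ be its output. Being
decisive is decidable from $h_1$, and distinct decisive sequences are
incomparable. Each $x\in M(D)$ extends exactly one of them, because
$h_1\cdot x\cdot x$ is defined. If $x,y\in M(D)$ extend the same
decisive $s$, then $h_1\cdot x\cdot y$ has tag $\tau(s)$.

Enumerate all finite sequences as $s_0,s_1,\dots$, without repetition.
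Given elements $f_0,f_1,\dots$ of $\K_2$, define
$k=\glue(f_0,f_1,\dots)$ as follows. If $u$ extends a decisive $s_j$,
then $k(\langle n\rangle*u)$ is the first nonzero number among
$f_j(\langle n\rangle*u')$ for initial segments $u'$ of $u$, or $0$ if
there is none. All other values of $k$ are $0$. Then
$k\cdot x\simeq f_j\cdot x$ whenever $x$ extends a decisive $s_j$.
Computing one value of $k$ consults at most one of the $f_j$.

Call $f$ \emph{$j$-correct} if either $s_j$ is not decisive, or
$f\cdot x\in M(P(x))$ for every $x\in M(D)$ extending $s_j$. If each
$f_j$ is $j$-correct, then $\glue(f_0,f_1,\dots)\in M(\All)$. Every
member of $M(\All)$ is $j$-correct for all $j$.

\begin{mydef}
A \emph{list} is an infinite sequence $z=(z_0,z_1,\dots)$, coded in
$\K_2$, whose entries are blanks or pairs $(x,a)$. It is
\emph{admissible} if, whenever $z_j=(x,a)$, we have $x\in M(D)$, $x$
extends $s_j$, and $a\in M(P(x))$. The list $z\rs n$ keeps the first $n$
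entries of $z$ and has blanks elsewhere. The list $z\rs j+(x,a)$ is
$z\rs j$ with entry $j$ set to $(x,a)$.
\end{mydef}

By the recursion theorem we define a partial functional $\Psi(z)$
together with elements $F_j(z)$, all computable in $h_1,\dots,h_5$ and
$z$. The element $F_j(z)$ is computed from $j$ and $z\rs(j+1)$, with no
other use of $z$. It is the zero sequence unless $s_j$ is decisive and
$\tau(s_j)\in\{0,1\}$. In that case it represents the following function
of $x$:
\[
\begin{cases}
h_2\cdot x\cdot\snd(h_1\cdot x\cdot x)&\text{if }\tau(s_j)=1,\\
\snd(h_1\cdot x'\cdot x)\cdot a&\text{if }\tau(s_j)=0\text{ and }z_j=(x',a),\\
h_3\cdot x\cdot\bigl(\lambda a.\,\Psi(z\rs j+(x,a))\bigr)\cdot x&\text{if }\tau(s_j)=0\text{ and }z_j\text{ is blank}.
\end{cases}
\]
To compute $\Psi(z)$, first compute the tag $i$ of
$h_4\cdot\glue(F_0(z),F_1(z),\dots)$. Let $n$ be least such that this
finite computation consults only $F_j(z)$ with $j<n$. Then return
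\[h_5\cdot\Bigl\langle i,\ \lambda k.\,\snd\bigl(h_4\cdot\glue(F_0(z),\dots,F_{n-1}(z),k,k,\dots)\bigr)\Bigr\rangle.\]

\begin{mylemma}\label{lem:psi}
The value of $\Psi$ on the list of blanks belongs to $M(\All)$.
\end{mylemma}
\begin{proof}
Call an admissible list \emph{bad} if the value of $\Psi$ on it is
undefined or lies outside $M(\All)$. Suppose that the list of blanks is
bad. We choose an admissible list $z$ one entry at a time. If some list
$z\rs j+(x,a)$ is admissible and bad, let $z_j$ be such a pair $(x,a)$.
Otherwise let $z_j$ be blank. By induction, every $z\rs n$ is bad.

We claim that each $F_j(z)$ is $j$-correct. Let $s_j$ be decisive, and
let $x\in M(D)$ extend it. If $\tau(s_j)=1$, then
$\snd(h_1\cdot x\cdot x)$ is evidence for $J(x,x)$, and (K2) gives
evidence for $P(x)$. If $\tau(s_j)=0$ and $z_j=(x',a)$, then
$\snd(h_1\cdot x'\cdot x)$ is evidence for $P(x')\imp P(x)$, and $a$ is
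evidence for $P(x')$. If $\tau(s_j)=0$ and $z_j$ is blank, then
$z\rs j+(x,a)$ is admissible and not bad for every $a\in M(P(x))$. So
$\lambda a.\,\Psi(z\rs j+(x,a))$ is evidence for $P(x)\imp\All$. Now
(K3) gives evidence for $\All$, which we apply to $x$. This proves the
claim.

It follows that $\glue(F_0(z),F_1(z),\dots)\in M(\All)$. So the tag
computation for $z$ halts, with some $i\in\{0,1\}$ and some bound $n$.
Since $F_j(z\rs n)=F_j(z)$ for $j<n$, the tag computation for $z\rs n$
is identical and gives the same $i$ and $n$.

Let $k\in M(\All)$. By the claim,
$\glue(F_0(z),\dots,F_{n-1}(z),k,k,\dots)$ belongs to $M(\All)$, so
$h_4$ maps it to evidence for $Q_0\vee Q_1$. The tag of this evidence is
$i$, once more by the identical computation. Hence the function of $k$
in the definition of $\Psi(z\rs n)$ is evidence for $\All\imp Q_i$. By
(K5), $\Psi(z\rs n)\in M(\All)$. This contradicts the badness of
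$z\rs n$.
\end{proof}

The value in Lemma~\ref{lem:psi} is a partial computable functional of
$h_1,\dots,h_5$ that does not depend on $M$. It therefore gives
computable uniform evidence for $\kappa$. With Lemma~\ref{lem:kappa},
this proves Theorem~\ref{thm:cont}.

\section{Observations and Corollaries}

Completeness survives when the evidence is allowed to depend on a
description of the structure.

\begin{myfact}
Let $X$ have PA degree. Suppose that a partial $X$-computable function
produces a member of $M(\psi)$ from any definition of a structure $M$
that is arithmetical in $X$ and any $d\in M(D)$. Then $\vdash_{ML}\psi$.
\end{myfact}
\begin{proof}
Suppose not, and use the notation of Section~\ref{sec:bad}. Let $p(n)$
be the least key in $\dn_\psi(n\cdot n)$ if this is a nonempty token,
and a fixed key otherwise. An $X$-arithmetical definition of $M_{p(n)}$
can be computed from $n$. So there is $e$ with
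$e\cdot n\in M_{p(n)}(\psi)$ for all $n$. Then $\dn_\psi(e\cdot e)$
belongs to $T_{p(e)}(\psi)$. It is nonempty because $w_0\nVdash\psi$, so
it contains $p(e)$, a contradiction.
\end{proof}

We turn to the traditional formulation of completeness, which does not
mention uniformity. In intuitionistic second-order arithmetic, let
$\mathrm{Val}(\psi)$ be
$\forall D\,\forall\vec R\,\forall d\,(D(d)\imp\psi^D)$. Here $D$ and
$\vec R$ range over species of numbers and of tuples of numbers, and
$\psi^D$ is $\psi$ with its quantifiers restricted to $D$. Let
$\mathrm{Comp}(\psi)$ be
$\mathrm{Val}(\psi)\imp\mathrm{Prov}_{ML}(\ulcorner\psi\urcorner)$.

We use the standard realizability for species \cite{Tro,vO08}. A species
is interpreted by an arbitrary assignment of sets of realizers to its
arguments. A universal statement about species is realized by a common
realizer of all its instances. Realizability over $\K_2$ is sound for
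Kleene and Vesley's analysis, including bar induction, the Fan Theorem
and Brouwer's continuity principle, together with full comprehension for
species \cite{KV,vO08}. Over $\K_1^X$ the Fan Theorem is refuted by
Kleene's tree relativized to $X$.

\begin{mycor}
If $X$ has PA degree, then $\mathrm{Comp}(\psi)$ is realizable over
$\K_1^X$ for all minimal sentences $\psi$, uniformly in $\psi$. Over
$\K_2$, the negation of $\mathrm{Comp}(\kappa)$ is realizable. Hence
completeness of minimal logic for intuitionistic validity does not imply
the Fan Theorem, and it is not provable from bar induction, continuity
and comprehension.
\end{mycor}
\begin{proof}
An interpretation of $D$ and $\vec R$ with $D$ inhabited gives a
structure. Its domain consists of the pairs $\pr{n}{a}$ such that $a$
realizes $D(n)$, and its atoms are interpreted through first components.
Evidence for $\psi$ and realizers of $\psi^D$ convert into each other
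uniformly, by currying and reassociating pairs. So $\psi\in\UV(\A)$
implies that $\mathrm{Val}(\psi)$ is realizable. Over $\K_1^X$ the
converse also holds: given $M$, interpret $D(n)$ by $\{0\}$ for
$n\in M(D)$ and by $\emptyset$ otherwise.

Thus if $X$ has PA degree and $\mathrm{Val}(\psi)$ has a realizer, then
$\psi$ is provable by Theorem~\ref{thm:main}. A search for its proof
realizes $\mathrm{Comp}(\psi)$. Over $\K_2$, $\mathrm{Val}(\kappa)$ is
realizable by Theorem~\ref{thm:cont}, while the false $\Sigma^0_1$
sentence $\mathrm{Prov}_{ML}(\ulcorner\kappa\urcorner)$ is not.
\end{proof}

Finally, the domain in Theorem~\ref{thm:main}(1) cannot be fixed to be
$\nat$, whatever the oracle.

\begin{myfact}\label{obs:nat}
There is an unprovable minimal sentence that, for every $X$, has common
evidence in all structures over $\K_1^X$ with $M(D)=\nat$.
\end{myfact}
\begin{proof}
Take the implication from the four hypotheses
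\[\forall x\,(R(x)\vee U),\quad\forall x\,(P(x)\vee U'),\quad
U\imp\All,\quad\All\imp Q_0\vee Q_1\]
to $U'\vee\forall x\,(R(x)\vee Q_0)\vee\forall x\,(R(x)\vee Q_1)$. For a
countermodel, take a root with domain $\{0\}$ at which the true atoms
are $R(0)$ and $P(0)$. Give it three maximal successors with domain
$\{0,1\}$. Their additional true atoms are $U,P(1),Q_0$ at the first,
$U,P(1),Q_1$ at the second, and $U',R(1)$ at the third.

Given evidence for the hypotheses, let $k$ be the following program. On
input $x$, it returns evidence for $P(x)$ if the second hypothesis gives
it. Otherwise it searches $\nat$ for a point at which the first
hypothesis gives $U$, and then uses the third. Thus $k\in M(\All)$ if
the second hypothesis never gives $U'$, and also if the first ever gives
$U$.

Now search for evidence for $U'$ from the second hypothesis. In
parallel, apply the fourth hypothesis to $k$ and wait for a value
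$\pr{i}{b}$ with $i\in\{0,1\}$. At least one process succeeds. If the
search succeeds first, return its result as the first disjunct.
Otherwise choose the disjunct $\forall x\,(R(x)\vee Q_i)$. On input $x$,
return evidence for $R(x)$ if the first hypothesis gives it, and return
$b$ as evidence for $Q_i$ if it gives $U$. In the latter case
$k\in M(\All)$, so $b\in M(Q_i)$.
\end{proof}

We do not know whether $\UV(\K_2)$ is recursively axiomatizable.

\end{document}
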